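# Realistic Composite Higgs Models with Any Number of Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-loop electroweak constraints on $SO(5)/SO(4)$ composite Higgs models with an arbitrary number of fermionic 5-plets. The $T$ parameter and the Yukawa-induced $Zb_L\bar b_L$ vertex reduce to single integrals of one Hermitian form on four vectors, exactly in $v/f$ and in all mixings. We apply these formulae to sectors whose spectrum does not depend on the Higgs field, and which therefore generate no one-loop potential. Such a sector has $T\ge0$ if it conserves CP, and obeys the optimal bound $|\hat T|\le y_L^4v^2/(4\pi^2M^2)$ for any number of multiplets. We construct a two-multiplet sector with positive $T$ and exactly no correction to $Zb_L\bar b_L$. Finally, at one loop any top sector can be extended to give prescribed values of $S$, $T$ and $Zb_L\bar b_L$, with an arbitrarily small change of its Higgs potential.

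## I. Introduction

A pseudo-Goldstone Higgs boson [1,2] has reduced couplings to the $W$ and the $Z$, which lowers $T$ and raises $S$ [3]. Top partners can repair the fit. However, the singlets that raise $T$ also shift the $Zb_L\bar b_L$ vertex [4], even when a symmetry protects it at tree level [5].

Anastasiou, Furlan and Santiago [6] computed both observables as sums over mass eigenstates and scanned models with one and two 5-plets. They found a small viable region in the first case and a large one in the second. They neglected the fermionic contribution to $S$, and left open whether the viable points also have an acceptable Higgs potential.

Later work added bottom partners [7], the fermionic contribution to $S$ [8,9], derivative and four-fermion interactions [8], and spin-1 loops [10]. The compact analytic results of Refs. [8,10] concern a single level of resonances, in particular limits. Richer spectra are still treated by summing over mass eigenstates [11]. The Higgs potential, in contrast, is known in terms of form factors for any spectrum [2,12].

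In this paper we put $T$ and $Zb_L\bar b_L$ on the same footing as the potential, and replace the scans by constructions and bounds. Two earlier observations are close to our starting point. The derivative coupling of Ref. [8] changes the precision observables without changing any mass. In the maximally symmetric model of Ref. [13], the mixing of $q_L$ alone generates no potential. To our knowledge, the exact reduction, the positivity and optimal bound, the two-multiplet solution and the extension of an arbitrary top sector are new.

Section II recalls the effective description and Section III solves the fermionic sector. The observables are computed in Section IV and analyzed in Section V. We conclude in Section VI.

## II. Effective Description of Composite Higgs Models

The Goldstone bosons form a unit vector $n$ in the fundamental of $SO(5)$. We write $s=\sqrt2v/f$ and $c=\sqrt{1-s^2}$, with $v=174$ GeV, and $\hat T=\alpha_{em}T$. Higgs compositeness and the physics at the cut-off $\Lambda=2\pi f$ contribute approximately [3,6]

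$$
\Delta S=\frac{s^2}{12\pi}\ln\frac{\Lambda^2}{m_h^2}+0.16\Big(\frac{3\text{ TeV}}{\Lambda}\Big)^2,\qquad
\Delta T=-\frac{3s^2}{16\pi c_W^2}\ln\frac{\Lambda^2}{m_h^2}. \tag{1}
$$

The current fit at $U=0$ gives $S=0.01\pm0.07$ and $T=0.02\pm0.05$, with correlation $0.94$ [14]. For $f=1$ TeV, Eq. (1) gives $(0.05,-0.04)$, so an extra $T\approx0.08$ is preferred. Direct searches require vector-like $T$ and $B$ quarks to be heavier than about $1.5$ TeV [15].

## III. The Fermionic Sector

Each of the $N$ multiplets $\Psi$ contains doublets $Q$ and $X$, of hypercharge $1/6$ and $7/6$, and a singlet $\tilde T$. We take

$$
-\mathcal L=\bar\Psi_L\big[M_4(1-nn^T)+M_1\,nn^T\big]\Psi_R+\bar q_L\lambda^\dagger Q_R+\bar{\tilde T}_L\,r\,t_R+\text{h.c.} \tag{2}
$$

Here $M_4$ and $M_1$ are invertible $N\times N$ matrices, $\lambda$ and $r$ are vectors, and $y_L=|\lambda|/f$. The bottom quark is massless. The model of Ref. [6] has Hermitian $M_4=m_\Psi$ and $M_1=m_\Psi+f\mu$.

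We replace every mass matrix $\mathcal M$ by the Hermitian operator $H=\begin{pmatrix}0&\mathcal M\\ \mathcal M^\dagger&0\end{pmatrix}$ on left-handed plus right-handed fields. The chirality $\Gamma$ is $+1$ on the former and $-1$ on the latter. With Euclidean momentum $p$, let

$$
x=p^2,\quad z=ip,\quad R=(H-z)^{-1},\quad K=(H^2+x)^{-1}.
$$

Then $R=(H+z)K$ and $R^\dagger=-\Gamma R\Gamma$. Subscripts $4$ and $1$ refer to $M_4$ and $M_1$, and $\rho=R_1-R_4$. We regard $\lambda$ as a right-handed vector and $r$ as a left-handed one.

Coupling an elementary field to a vector $a$ changes the composite resolvent by $-Raa^\dagger R/(z+a^\dagger Ra)$. All results of this section follow from this rank-one update.

The charge $5/3$ resolvent is $R_4$. The charge $-1/3$ resolvent $R_Q$ has composite block $R_4+\delta R$, where

$$
\delta R=-\frac{uu^\dagger\Gamma}{zZ},\qquad u=R_4\lambda,\qquad Z=1+k,\qquad k(x)=\lambda^\dagger K_4\lambda. \tag{3}
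$$

The physical $b_L$ is the zero mode of this sector. Its composite part is $\chi=-H_4^{-1}\lambda/\sqrt{Z(0)}$.

In the charge $2/3$ sector $n=s\,e_++c\,\tilde T$, with $e_+=(Q^u+X^u)/\sqrt2$. Without elementary fields the resolvent is $R_4+\rho\,nn^T$. After adding $t_R$, its doublet block is $R_4+\Omega\,e_+e_+^T$, with

$$
\Omega=s^2\rho-\frac{s^2c^2\,\rho\,rr^\dagger\rho}{zZ_R}\equiv R_4\mathcal T_0R_4,\qquad Z_R=1+r^\dagger(c^2K_1+s^2K_4)r. \tag{4}
$$

Let $E$ embed the composite flavor space along $e_+$. Eliminating the singlets gives the doublets a self-energy that acts only along $E$ and does not depend on $\lambda$. With $q_L$ included, the doublet block is therefore

$$
R^{(0)}+R^{(0)}E\,\mathcal T E^\dagger R^{(0)},\qquad R^{(0)}=R_Q\oplus R_4. \tag{5}
$$

Turning on $\lambda$ changes $E^\dagger R^{(0)}E$ by $\delta R/2$, so $\mathcal T=\mathcal T_0+\frac12\mathcal T_0\,\delta R\,\mathcal T$.

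Since $\mathcal T_0^\dagger=-\Gamma\mathcal T_0\Gamma$, the form $\langle a,b\rangle_0=a^\dagger\Gamma\mathcal T_0b/z$ is Hermitian. Solving the rank-one equation for $\mathcal T$ gives

$$
\langle a,b\rangle\equiv\frac{a^\dagger\Gamma\mathcal Tb}{z}=\langle a,b\rangle_0-\frac{\langle a,u\rangle_0\langle u,b\rangle_0}{2Z_t},\qquad Z_t=Z+\frac F2\ge1, \tag{6}
$$

where

$$
F=\langle u,u\rangle_0=s^2\lambda^\dagger(K_1-K_4)\lambda+\frac{s^2c^2\,|\lambda^\dagger\rho\,r|^2}{xZ_R}. \tag{7}
$$

The same updates show that the fermion determinant is $Z_RZ_t$ times a Higgs-independent factor. The one-loop potential is thus

$$
V=-2N_c\int\frac{d^4p}{(2\pi)^4}\ln\Big[Z_R\Big(1+\frac F{2Z}\Big)\Big]+\text{const}. \tag{8}
$$

The top quark is massive exactly when $F$ has a pole at $x=0$.

## IV. Evaluation of Precision Electroweak Observables

Besides $u$ and $\chi$ we need two more vectors,

$$
w_1=\Gamma u,\qquad w_2=2p\,\partial_pu-\zeta u,\qquad \zeta=1+p\,\partial_p\ln Z\in[-1,1].
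$$

With $J_i=(uw_i^\dagger+w_iu^\dagger)/(2xZ)$, Eq. (3) gives

$$
\delta K\equiv\frac{\delta R-\delta R^\dagger}{2z}=J_1,\qquad \delta R'\equiv\partial_z\delta R=J_2\Gamma. \tag{9}
$$

Note that $\Gamma$ commutes with $J_1$.

### A. The $T$ parameter

Consider a constant gauge field along a generator $G$. In terms of the eigenvalues $m_a$ of the full $H$, its induced mass term is

$$
\Pi_G=-2N_c\int\frac{d^dp}{(2\pi)^d}\sum_{a,b}|G_{ab}|^2\frac{(1-2/d)x+m_am_b}{(x+m_a^2)(x+m_b^2)}.
$$

The integral vanishes when $m_a=m_b$. We may therefore subtract from each term half of its value at $(m_a,m_a)$ and half of its value at $(m_b,m_b)$. With $\|\cdot\|$ the Hilbert–Schmidt norm, this gives

$$
\hat T=\frac{2(\Pi_{T^1}-\Pi_{T^3})}{v^2}=\frac{N_c}{8\pi^2v^2}\int_0^\infty x\,dx\Big[\mathcal D(HK)+\frac x2\mathcal D(K)\Big], \tag{10}
$$

where $\mathcal D(O)=\|[T^1,O]\|^2-\|[T^3,O]\|^2$.

Blocks of $O$ that involve a singlet cancel in $\mathcal D$. Expanding the doublet block in Pauli matrices, for $O$ commuting with the electric charge, we find

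$$
2\mathcal D(O)=\|O_{QQ}-O_{-1/3}\|^2+\|O_{XX}-O_{5/3}\|^2-\|O_{QX}\|^2-\|O_{XQ}\|^2.
$$

The labels $Q$ (which includes $q_L$) and $X$ refer to the charge $2/3$ components.

For $O=R$, Eq. (5) shows that the four blocks are $\frac12R_A\mathcal TR_B$ with $A,B\in\{Q,4\}$. The composite block of $R_Q^\dagger R_Q-R_4^\dagger R_4$ is $\delta K$, and that of $R_Q^2-R_4^2$ is $\delta R'$. Hence

$$
\mathcal D(R)=\tfrac18\mathrm{Tr}[\mathcal T\delta K\,\mathcal T^\dagger\delta K],\qquad \mathcal B=\tfrac18\mathrm{Tr}[\mathcal T\delta R'\,\mathcal T\delta R'],
$$

where $\mathcal B$ is the complex bilinear extension of $\mathcal D$ from Hermitian operators, evaluated on $R$. Since $R=HK+ipK$, the bracket in Eq. (10) equals $(3\mathcal D(R)+\mathrm{Re}\,\mathcal B)/4$.

Let $\Theta=\Gamma\mathcal T/z$. By Eq. (9), the two traces are $x\,\mathrm{Tr}(\Theta J_1)^2$ and $-x\,\mathrm{Tr}(\Theta J_2)^2$. Therefore

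$$
\boxed{\ \hat T=\frac{N_c}{512\pi^2v^2}\int_0^\infty dx\,\frac{3W(w_1)-W(w_2)}{Z^2},\qquad W(w)=\langle u,u\rangle\langle w,w\rangle+\mathrm{Re}\,\langle u,w\rangle^2.\ } \tag{11}
$$

### B. The $Zb_L\bar b_L$ coupling

We work in the large Yukawa approximation [16], in which gauge couplings inside the loop are dropped. Only the non-conserved part of the $Z$ current is corrected at zero momentum. Its generator is $\mathcal A=(T_L^3-T_R^3)/2$.

This generator is $+\frac12$ on the charge $2/3$ members of the hypercharge $1/6$ doublets and $-\frac12$ on $X^u$. It vanishes on all other quarks and on $G^\pm$. Every Yukawa coupling of $b_L$ involves a charged component of $n$. One diagram thus remains, the $G^\pm$ loop with $\mathcal A$ inserted on the quark line.

A charged Goldstone fluctuation is an $SU(2)_L$ rotation of $n$. It therefore couples $b_L$ to the right-handed vector $\sigma=H\chi_t/v$, where $\chi_t$ is the isospin partner of the $b_L$ zero mode. After the angular average,

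$$
\delta g=\frac1{16\pi^2}\int_0^\infty dx\;\sigma^\dagger\Big[HK\mathcal AHK+\frac x2K\mathcal AK\Big]\sigma=\frac1{64\pi^2}\int_0^\infty dx\;\sigma^\dagger\big[3R^\dagger\mathcal AR+R\mathcal AR\big]\sigma.
$$

By Eq. (5), the doublet part of $R\sigma$ is $-R^{(0)}E\mathcal T\chi/(\sqrt2v)$. The last integrand is then $\chi^\dagger(3\mathcal T^\dagger\delta K\mathcal T+\mathcal T\delta R'\mathcal T)\chi/(8v^2)$, and Eq. (9) gives

$$
\boxed{\ \delta g=\frac1{512\pi^2v^2}\int_0^\infty\frac{dx}{Z}\,\mathrm{Re}\big[\langle\chi,u\rangle\,\langle3w_1-w_2,\chi\rangle\big].\ } \tag{12}
$$

Equations (11) and (12) include the Standard Model top loop. As a check, send $M_4\to\infty$. Then $Z=1$, and $w_1=-w_2=-\chi=u$ inside the form, so

$$
\hat T=N_c\,\delta g=\frac{N_c}{128\pi^2v^2}\int_0^\infty dx\,\frac{F^2}{Z_t^2}.
$$

For $F=2m_t^2/x$ this is the Standard Model value $N_cm_t^2/(32\pi^2v^2)$. For one weakly mixed singlet it is the known result $\hat T=3\delta g=3y_L^4v^2/(32\pi^2M_1^2)$ [8].

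### C. The $S$ parameter

A multiplet with $\lambda=r=0$, which we call a spectator, drops out of Eqs. (8), (11) and (12). It does contribute to $S$, with either sign [8,9]. The standard vacuum polarization [17] gives $S=\frac{2N_c}{3\pi}\sum_{a,b}T^3_{ab}Y_{ba}\,\mathcal P(m_a,m_b)$, with

$$
\mathcal P=\int_0^1 6t(1-t)\Big[\ln\frac{\Lambda^2}{m_{ab}^2}+\frac12\Big(\frac{m_am_b}{m_{ab}^2}-1\Big)\Big]dt,\qquad m_{ab}^2=(1-t)m_a^2+tm_b^2.
$$

For a spectator, $T^3$ and $Y$ connect the state along $n$ to a single other state, with matrix elements $s/2$ and $-s/2$. For $N_c=3$ this gives

$$
S_{\rm sp}=\frac{2s^2}{\pi}\big[\mathcal P(M_4,M_4)-\mathcal P(M_4,M_1)\big]. \tag{13}
$$

The bracket depends continuously on $M_1/M_4$, and equals $-\frac13$, $0$ and $1$ at $M_1/M_4=0$, $1$ and $-1$. Finitely many spectators, as heavy as we like, can therefore shift $S$ by any amount.

## V. Constraints on the Fermionic Sector

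A large $T$ requires a large $y_L$, which normally produces a large Higgs potential. We therefore study sectors with $r=0$ and $F\equiv0$, that is,

$$
\lambda^\dagger K_1\lambda=\lambda^\dagger K_4\lambda\quad\text{for all }x. \tag{14}
$$

We call them *isospectral*, because their masses do not depend on the Higgs field. They generate no one-loop potential. The top mass is restored in Section V D, and from now on $N_c=3$.

### A. Any number of multiplets

*Let $M$ be the lightest charge $5/3$ mass of an isospectral sector. Then*

$$
|\hat T|\le\frac{y_L^4v^2}{4\pi^2M^2}. \tag{15}
$$

*The constant is optimal. If the couplings are real, then also $\hat T\ge0$.*

To prove this, let $u_1=R_1\lambda$ and define, from the two chiral components,

$$
\alpha=2u_L^\dagger(u-u_1)_L,\qquad\beta=2u_R^\dagger(u-u_1)_R.
$$

We have $\mathcal T_0u=s^2(H_4-z)(u_1-u)$, and Eq. (14) says that $\lambda^\dagger(u_1-u)=0$. We also have

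$$
u^\dagger(H_4-z)=\lambda^\dagger-2zu^\dagger,\qquad w_2^\dagger\Gamma(H_4-z)=2zu^\dagger\Gamma-\zeta\lambda^\dagger.
$$

It follows that

$$
\langle w_1,u\rangle_0=s^2(\alpha+\beta),\qquad\langle w_2,u\rangle_0=-s^2(\alpha-\beta). \tag{16}
$$

Since $F=0$, Eq. (11) becomes

$$
\hat T=\frac{3s^4}{256\pi^2v^2}\int_0^\infty dx\,\frac{\mathrm{Re}\,(\alpha^2+4\alpha\beta+\beta^2)}{Z^2}. \tag{17}
$$

The norms $\|u_L\|^2=(xk)'$ and $\|u_R\|^2=-xk'$ depend only on $k$, with primes denoting $d/dx$. By Eq. (14) they are the same for $u_1$. Hence

$$
\mathrm{Re}\,\alpha=\|(u-u_1)_L\|^2,\qquad\mathrm{Re}\,\beta=\|(u-u_1)_R\|^2.
$$

For real couplings $\alpha$ and $\beta$ are real, and this proves $\hat T\ge0$.

For the bound we use $Z\ge1$. What remains of the integral in Eq. (17) scales as $|\lambda|^4/M^2$, so we set $|\lambda|=M=1$. The Cauchy–Schwarz inequality gives $|\alpha|\le4A$ and $|\beta|\le4B$, with

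$$
A=(xk)',\qquad B=-x(k'+k^2).
$$

In the second inequality only the components orthogonal to $\lambda$ enter, because $u-u_1$ is orthogonal to $\lambda$. It remains to show that

$$
I\equiv\int_0^\infty(A^2+4AB+B^2)\,dx\le\tfrac13.
$$

Put $\psi=xk$, so that $A=\psi'$ and $A+B=\psi(1-\psi)/x$. One integration by parts gives

$$
I=\int_0^\infty\Big[\frac{2\psi^2-\frac83\psi^3+\psi^4}{x^2}-2\psi'^2\Big]dx.
$$

Now put $\tau=x/(1+x)$ and $\omega=(1+x)k$, so that $\psi=\tau\omega$. The function $\omega$ is an average of $(1+x)/(x+m_i^2)$ over masses $m_i\ge1$. It is therefore nondecreasing and lies in $[0,1]$.

The last term of $I$ is $-2\int_0^1(1-\tau)^2(\omega+\tau\dot\omega)^2d\tau$. We drop its negative $\dot\omega^2$ part and integrate the cross term by parts. The result is

$$
I\le\int_0^1\Phi(\tau,\omega(\tau))\,d\tau,\qquad\Phi=(2-4\tau+4\tau^2)\omega^2-\tfrac83\tau\omega^3+\tau^2\omega^4.
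$$

For constant $\eta\in[0,1]$ and any $\tau_0\ge0$,

$$
\int_0^{\tau_0}\partial_\eta\Phi(\tau,\eta)\,d\tau=4\eta\tau_0\Big[1-(1+\eta)\tau_0+\frac{2+\eta^2}{3}\tau_0^2\Big]\ge0,
$$

because the bracket has discriminant $-(1-\eta)(5-\eta)/3\le0$. Since $\omega$ is nondecreasing, the set where $\omega(\tau)<\eta$ is an interval starting at $0$. Hence

$$
\int_0^1\big[\Phi(\tau,1)-\Phi(\tau,\omega)\big]d\tau=\int_0^1d\eta\int_{\omega(\tau)<\eta}\partial_\eta\Phi\,d\tau\ge0.
$$

Finally, $\int_0^1\Phi(\tau,1)\,d\tau=\frac13$. With $s^4|\lambda|^4=4v^4y_L^4$, Eq. (15) follows. Optimality is shown next.

Numerically, $T\le0.044\,y_L^4\,(1.5\text{ TeV}/M)^2$. No number of multiplets can exceed this value.

### B. One multiplet

For $N=1$, Eq. (14) requires $M_4=m$ and $M_1=me^{i\theta}$. Let $j=e^{i\theta}-1$ and $m=1$. In the chiral basis,

$$
\mathcal T_0=\frac{s^2}{1+x}\begin{pmatrix}z|j|^2&\bar j-xj\\ j-x\bar j&z|j|^2\end{pmatrix},\qquad u=\frac{\lambda}{1+x}\begin{pmatrix}1\\ z\end{pmatrix}.
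$$

Then $\alpha=-2j\lambda^2/(1+x)^2$ and $\beta=0$. To lowest order in $\lambda$ we have $\chi=(-\lambda,0)^T$ and $\zeta=1$, which give

$$
\langle\chi,u\rangle=\frac{s^2\lambda^2j}{1+x},\qquad\langle3w_1-w_2,\chi\rangle=\frac{4s^2\lambda^2(2j+\bar j)}{(1+x)^2}.
$$

Equations (17) and (12) yield, up to relative corrections of order $\lambda^2/m^2$,

$$
(\hat T,\ \delta g)=\frac{y_L^4v^2}{32\pi^2m^2}\,(1-\cos\theta)\,\big(-4\cos\theta,\ 1-2\cos\theta\big). \tag{18}
$$

The point $\theta=\pi$ is the maximally symmetric multiplet of Ref. [13]. It saturates Eq. (15) as $\lambda/m\to0$, and gives $8/3$ times the $T$ of a singlet with the same mass and mixing. It also gives $\delta g=\frac34\hat T$, a worse correlation than the singlet's $\delta g=\frac13\hat T$.

### C. Two multiplets

A second multiplet removes the correlation completely. Take real parameters and

$$
M_4=\begin{pmatrix}m&m'\\ m'&0\end{pmatrix},\qquad M_1=\begin{pmatrix}-m&m'\\ m'&0\end{pmatrix},\qquad\lambda=\begin{pmatrix}\lambda_1\\0\end{pmatrix}. \tag{19}
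$$

This model lies in the Hermitian class of Ref. [6], with $\mu=\mathrm{diag}(-2m/f,0)$. We call it the *chain*.

The matrices $M_1^2$ and $M_4^2$ differ only by the sign of their off-diagonal entries, so Eq. (14) holds. The heavy masses squared are the values of $-x$ at the zeros of

$$
D_X=(x+m'^2)^2+m^2x,\qquad D_Q=D_X+\lambda_1^2(x+m'^2),
$$

and $Z=D_Q/D_X$.

The zero mode has $\chi\propto(0,1)^T$, so $\mu\chi=0$. Its isospin partner $\chi_t$ is then an exact massless eigenstate with Standard Model gauge couplings. No heavy quark couples to $b_L$ through a $W$ or a Goldstone boson. *The one-loop correction to $Zb_L\bar b_L$ therefore vanishes identically.* This holds beyond the large Yukawa approximation, since every heavy-quark term in the exact amplitude of Ref. [6] contains these couplings.

The $T$ parameter does not vanish. We have

$$
u_L=\frac{\lambda_1}{D_X}\begin{pmatrix}mx\\ m'(x+m'^2)\end{pmatrix},\qquad u_R=\frac{z\lambda_1}{D_X}\begin{pmatrix}x+m'^2\\-mm'\end{pmatrix},
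$$

and $u_1$ follows from $m\to-m$. Thus $\alpha=4\lambda_1^2m^2x^2/D_X^2$ and $\beta=4\lambda_1^2m^2m'^2x/D_X^2$. To all orders in $v/f$ and $\lambda_1$,

$$
\boxed{\ \hat T=\frac{3s^4\lambda_1^4m^4}{16\pi^2v^2}\int_0^\infty dx\,\frac{x^2\,(x^2+4m'^2x+m'^4)}{D_X^2D_Q^2}>0,\qquad\delta g=0,\qquad V=\text{const}.\ } \tag{20}
$$

This expression vanishes continuously as $\lambda_1\to0$, and grows quadratically under a common rescaling of $m$, $m'$ and $\lambda_1$. Every positive value is therefore attained, for any $f$ and above any mass gap.

The size needed today is reached with allowed couplings. The last factor of the numerator lies between $(x+m'^2)^2$ and $\frac32(x+m'^2)^2$. Hence $\hat T_-\le\hat T\le\frac32\hat T_-$, with

$$
\hat T_-=\frac{3s^4m^4}{16\pi^2v^2}\,\mathcal I,\qquad\mathcal I=\int_0^\infty x^2\Big(\frac1{D_X}-\frac1{D_Q}\Big)^2dx.
$$

Choose $(m,m',\lambda_1)=(2,\sqrt3,\sqrt7)M$. In units of $M$, $D_X=(x+1)(x+9)$ and $D_Q=(x+2)(x+15)$. Partial fractions give

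$$
M^2\mathcal I=\frac{10-\frac94\ln9}{64}+\frac{17-\frac{60}{13}\ln\frac{15}2}{169}-\frac{\frac{45}2\ln\frac53-\frac{18}7\ln\frac92-\frac{15}{14}\ln15+2\ln2}{52}\approx0.00705.
$$

For $f=1$ TeV, $M=1.5$ TeV and $\alpha_{em}=1/128$, this means $0.074<T<0.113$, the size required in Section II. The masses are $1.5$, $2.1$, $4.5$ and $5.8$ TeV, all below $\Lambda$. The couplings are $y_L\approx4$ and $|\mu_{11}|=6$, within the range $|\mu_{ij}|\lesssim4\pi$ scanned in Ref. [6].

These numbers describe the chain alone. They do not include its contribution to $S$ or its interference with the top loop.

### D. Including the top quark

Let the *top sector* be any model of the form (2) with $m_t\ne0$, and add an isospectral sector that mixes with the same $q_L$. Then $\Omega$ is block diagonal and the form $\langle\cdot,\cdot\rangle_0$ is a sum of two terms. The new sector leaves $F$ and $Z_R$ untouched and adds its own $k$ to $Z$. Two exact statements follow, valid for all masses and mixings.

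First, the top mass and the potential (8) are the same as if the new sector had $\mu=0$.

Second, the Yukawa coupling of a chain can only lower $\delta g$. For the chain $\mathcal T_0\chi=0$, so this coupling enters Eq. (12) only through $\langle3w_1-w_2,u\rangle_0$. By Eqs. (6) and (16),

$$
\delta g-\delta g\big|_{\mu_{\rm chain}=0}=-\frac{s^2}{512\pi^2v^2}\int_0^\infty dx\,\frac{|\langle u,\chi\rangle_0|^2\,(2\alpha+\beta)}{Z_t^2}\le0. \tag{21}
$$

We now come to the general result.

*Fix $f$, a top sector, target values of $S$, $T$ and $\delta g$, and $\epsilon>0$. One can add three multiplets and finitely many spectators, all heavier than any given mass, so that the three observables are within $\epsilon$ of their targets. The function $Z_R$ is unchanged, and $F/Z$ changes by a relative amount less than $\epsilon$ at every momentum and every value of the Higgs field.*

To prove it, multiply the masses of an isospectral sector by $\kappa$ and its mixing by $\sqrt\kappa$. Its $k$ is then $O(1/\kappa)$ uniformly in $x$, which gives the statement about $F/Z$. We claim that, as $\kappa\to\infty$,

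$$
\hat T\to\hat T_{\rm top}+\hat T^{(0)},\qquad\delta g\to\delta g_{\rm top}+\frac{\delta g^{(0)}}{Z_{\rm top}(0)}. \tag{22}
$$

Here $(0)$ denotes the isolated sector at lowest order in its mixing. These values do not depend on $\kappa$.

Using Eq. (6), the integrands of Eqs. (11) and (12) are built from

$$
\frac{W(w)}{Z^2}=\frac{F\langle w,w\rangle_0+\mathrm{Re}\langle u,w\rangle_0^2}{Z_t^2}+\frac{F\,\big(F\langle w,w\rangle_0-|\langle u,w\rangle_0|^2\big)}{2ZZ_t^2},
$$

$$
\frac{\langle\chi,u\rangle\langle w,\chi\rangle}{Z}=\frac{\langle\chi,u\rangle_0}{Z_t^2}\Big[Z\langle w,\chi\rangle_0+\tfrac12\big(F\langle w,\chi\rangle_0-\langle w,u\rangle_0\langle u,\chi\rangle_0\big)\Big].
$$

In the top sector, $\mathcal T_0$ is bounded at large $p$. By Eq. (4) it has a simple pole of rank one at $p=0$. Its brackets are therefore bounded by $C/x$, and so are the two determinants in parentheses at small $x$. Since $m_t\ne0$, we also have $Z_t\ge C'(1+1/x)$ with $C'>0$. The brackets of the new sector are bounded by $C/[\kappa(1+x/\kappa^2)]$. All constants are independent of $\kappa$, and there are three kinds of terms.

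- Terms with only top brackets are bounded by $C/(1+x)^2$. They tend to the top sector values by dominated convergence.
- Mixed terms are bounded by $C/[\kappa(1+x)(1+x/\kappa^2)]$. Their integral is $O(\ln\kappa/\kappa)$.
- In terms with only new brackets we put $x=\kappa^2\hat x$, so that $Z$, $Z_t$ and $\zeta$ tend to $1$. The cubic terms are $O(1/\kappa)$. The quadratic ones give the isolated values, with the factor $1/Z_{\rm top}(0)$ coming from the normalization of $\chi$.

This proves Eq. (22).

The construction now takes three steps.

1. Add the multiplet of Eq. (18), with $\cos\theta$ close to $\frac12$. Either sign and any size of the shift in $\delta g$ is available. At fixed nonzero shift, $\hat T^{(0)}\to-\infty$ as $\cos\theta\to\frac12$. For zero shift, take $\cos\theta=\frac12$ and a large mixing. We can thus reach the target $\delta g$ with $T$ below its target.
2. Treat the result as a new top sector and add a chain. By Eqs. (20) and (22), this raises $T$ by any desired amount, with a vanishing shift in $\delta g$.
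3. Fix $S$ with spectators, using Eq. (13). They affect nothing else.

This completes the proof.

The first step uses a non-Hermitian mass, but this is no restriction. Replacing each $M_i$ by the Hermitian matrix $H_i$ gives the same sector plus a spectator. If the top sector already has an acceptable $\delta g$ and needs only a larger $T$, the first step is unnecessary and all new couplings are real.

## VI. Conclusions

We have obtained $T$ and the Yukawa-induced $Zb_L\bar b_L$ vertex for any number of composite 5-plets, exactly in $v/f$ and without diagonalizing the mass matrix. The numerical observation of Ref. [6], that a second multiplet opens up the parameter space, now has an exact counterpart. The chain (19) produces any positive $T$, with no vertex correction and no Higgs potential. CP-conserving isospectral sectors never lower $T$ on their own, and the maximally symmetric multiplet gives the largest possible increase at fixed $y_L$ and mass gap. At one loop, the three precision observables can be set independently of the potential, which addresses the question left open in Ref. [6].

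These results have definite limits. They concern the Lagrangian (2) at one loop, without four-fermion operators or spin-1 loops, and we expect isospectral sectors to generate a potential at two loops. The general result of Section V D is a statement about the one-loop formulae. Taking $\epsilon\to0$ requires $\mu\propto\kappa$, which eventually leaves the perturbative domain. At perturbative couplings Eqs. (11), (12), (20) and (21) still hold, but the interference with the top sector can be sizable and must be evaluated for each model. We have not performed such a global fit.

## References

[1] D. B. Kaplan and H. Georgi, Phys. Lett. B 136 (1984) 183.

[2] K. Agashe, R. Contino and A. Pomarol, arXiv:hep-ph/0412089.

[3] R. Barbieri, B. Bellazzini, V. S. Rychkov and A. Varagnolo, arXiv:0706.0432.

[4] M. Carena, E. Pontón, J. Santiago and C. E. M. Wagner, arXiv:hep-ph/0607106 and hep-ph/0701055.

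[5] K. Agashe, R. Contino, L. Da Rold and A. Pomarol, arXiv:hep-ph/0605341.

[6] C. Anastasiou, E. Furlan and J. Santiago, arXiv:0901.2117.

[7] M. Gillioz, R. Gröber, A. Kapuvari and M. Mühlleitner, arXiv:1311.4453.

[8] C. Grojean, O. Matsedonskyi and G. Panico, arXiv:1306.4655.

[9] A. Azatov, R. Contino, A. Di Iura and J. Galloway, arXiv:1308.2676.

[10] D. Ghosh, M. Salvarezza and F. Senia, arXiv:1511.08235.

[11] L. Da Rold and J. Fernandez, arXiv:2611.05500.

[12] D. Marzocca, M. Serone and J. Shu, arXiv:1205.0770.

[13] C. Csáki, T. Ma and J. Shu, arXiv:1702.00405.

[14] Y. Fischer et al. (Gfitter Group), arXiv:2607.09861.

[15] CMS Collaboration, arXiv:2405.17605.

[16] P. Bamert, C. P. Burgess, J. M. Cline, D. London and E. Nardi, arXiv:hep-ph/9602438.

[17] M. E. Peskin and T. Takeuchi, Phys. Rev. D 46 (1992) 381.
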